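\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\fl}{flat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\NSym}{NSym}

\begin{document}

\title[The inverse Kostka identity via one exchange rule]{A short solution of
the E\u{g}ecio\u{g}lu--Remmel inverse Kostka matrix problem via a single
exchange rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 05E05; Secondary 05A05, 05A19}

\begin{abstract}
E\u{g}ecio\u{g}lu and Remmel ask for a combinatorial proof that the Kostka
matrix satisfies $K^{-1}K=I$. Loehr and Mendes obtain one from bijective matrix
algebra. Allen, Celano, and Mason obtain another by combining two different
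involutions on immaculate tableaux and tunnel hook coverings. We give a shorter
proof that rests on one rule for swapping two entries of a word. The hooks and
the largest entries of the tableau are recorded in an array with three rows.
The rule, applied to the top row, leaves exactly the pairs to be counted.
Applied to the middle row, it leaves the pairs for a content with one part
fewer. Induction and the involution principle finish the proof. The same rule
also proves both Kostka matrix identities in NSym.
\end{abstract}
\maketitle

\section{Introduction}

In the space $\Sym$ of symmetric functions, the complete homogeneous and Schur
bases are related by $h_\mu=\sum_\nu K_{\nu,\mu}s_\nu$, where the Kostka number
$K_{\nu,\mu}$ is the number of semistandard Young tableaux with shape $\nu$ and
content $\mu$ \cite{Mac}. E\u{g}ecio\u{g}lu and Remmel describe the inverse of
the matrix $K$ as follows.

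\begin{thm}[{\cite[Theorem 1]{ER}}]\label{thm:ER}
For $\lambda,\nu\vdash n$, the entry $K^{-1}_{\lambda,\nu}$ is the sum of the
signs of the special rim hook tableaux of shape $\nu$ and content $\lambda$.
\end{thm}

They prove $KK^{-1}=I$ with a sign-reversing involution and ask for such a proof
of $K^{-1}K=I$. Sagan and Lee \cite{SL} settle the column indexed by $(1^n)$.
Loehr and Mendes \cite{LM} settle the general case with a procedure that turns
the involution for one product into an involution for the other. Allen, Celano,
and Mason \cite[Theorem 1.4]{ACM} give a solution that is independent of the
involution for $KK^{-1}=I$. They replace special rim hook tableaux by the tunnel
hook coverings of \cite{AM}, prove an analogous identity in the space $\NSym$ of
noncommutative symmetric functions, and return to $\Sym$ by means of a second
involution and the Garsia--Milne involution principle \cite{GM}.

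Our main result is a simpler proof of their theorem. It covers both kinds of
hooks, and it too makes no use of an involution for $KK^{-1}=I$.

\begin{thm}\label{thm:main}
For $\lambda,\mu\vdash n$, consider the pairs $(T,S)$ of equal shape in which
$T$ is a special rim hook tableau of content $\lambda$ and $S$ is a semistandard
Young tableau of content $\mu$. Give $(T,S)$ the sign of $T$. If $\lambda=\mu$,
there is exactly one pair, and it is positive. If $\lambda\neq\mu$, the map
$\rho$ of Section~\ref{sec:main} is a sign-reversing involution on these pairs
with no fixed points. Consequently,
\[
\sum_{\nu\vdash n}K^{-1}_{\lambda,\nu}K_{\nu,\mu}=\delta_{\lambda,\mu}.
\]
The same holds if $T$ is a tunnel hook covering whose content is a rearrangement
of~$\lambda$.
\end{thm}

We encode a pair by an array whose columns $(u,v,d)$ satisfy $u+v\le d$, the
numbers $d$ being the hook lengths. This inequality is symmetric in $u$ and $v$,
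and the two involutions needed for the involution principle turn out to be one
rule, applied once to the $u$'s and once to the $v$'s. The rule is checked in a
few lines (Lemma~\ref{lem:exchange}). The proof involves neither $\NSym$ nor any
tableau that fails to be semistandard.

The other two main theorems of \cite{ACM} concern the Kostka matrix $\tilde K$
of $\NSym$, which is indexed by compositions. They are not needed for
Theorem~\ref{thm:main}, but the same rule proves them.

\begin{thm}\label{thm:left}
For $\alpha,\beta\vDash n$, the involution $\tilde\psi$ of
Section~\ref{sec:left} proves that
$\sum_{\gamma\vDash n}\tilde K^{-1}_{\alpha,\gamma}\tilde K_{\gamma,\beta}
=\delta_{\alpha,\beta}$.
\end{thm}

\begin{thm}\label{thm:right}
For $\alpha,\beta\vDash n$, the involution $\tilde\phi$ of
Section~\ref{sec:right} proves that
$\sum_{\gamma\vDash n}\tilde K_{\alpha,\gamma}\tilde K^{-1}_{\gamma,\beta}
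=\delta_{\alpha,\beta}$.
\end{thm}

Section~\ref{sec:background} translates hooks into permutations and introduces
the exchange rule. Sections~\ref{sec:main}, \ref{sec:left}, and \ref{sec:right}
are independent of one another and prove the three theorems in turn.
Section~\ref{sec:connections} compares the argument with earlier ones and
identifies the ideas it takes from them.

\section{Background on hooks, permutations, and exchanges}
\label{sec:background}

We write $\lambda\vdash n$ for a partition of $n$, $\alpha\vDash n$ for a
composition of $n$, and $\ell(\alpha)$ for the number of parts. Trailing zeros
are appended when convenient. Let $[N]=\{1,\dots,N\}$. Permutations are written
as $\sigma=[\sigma_1,\dots,\sigma_N]$, and rows of diagrams are numbered from
the top.

A \emph{semistandard Young tableau} is a filling of a partition diagram by
positive integers with weakly increasing rows and strictly increasing columns.
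It has \emph{content} $\mu$ if each $i$ occurs $\mu_i$ times. An entry $i$ lies
in one of the first $i$ rows. Suppose $P$ is such a tableau, with entries in
$[N-1]$ and shape $\kappa$, and $\nu_i\ge\kappa_i$ for $i\in[N]$. Appending
$\nu_i-\kappa_i$ copies of $N$ to each row $i$ gives a semistandard Young
tableau exactly when
\begin{equation}\label{eq:strip}
\nu_i\le\kappa_{i-1}\qquad\text{for } 2\le i\le N,
\end{equation}
since every new cell below the first row must lie under a cell of $P$.

For $a=(a_1,\dots,a_N)\in\mathbb Z^N$ and $\sigma\in S_N$, put
\[
\Delta(a,\sigma)=(a_1-1+\sigma_1,\ a_2-2+\sigma_2,\ \dots,\ a_N-N+\sigma_N).
\]
Call $\sigma$ \emph{admissible} for $a$ if $\Delta(a,\sigma)$ has no negative
entry. When $a_N=0$, an admissible $\sigma$ must fix $N$, and then
$\Delta(a,\sigma)$ ends in $0$. So padding $a$ with zeros, and $\sigma$ with
fixed points, changes neither the admissible permutations, nor their signs, nor
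the nonzero entries of $\Delta(a,\sigma)$.

A \emph{special rim hook} of a partition $\nu$ is an edge-connected skew diagram
$\nu/\nu'$ that meets the first column and has no $2\times2$ square. Its sign is
$(-1)^{k-1}$ if it occupies $k$ rows. A \emph{special rim hook tableau} of shape
$\nu$ is a way of reducing $\nu$ to the empty diagram by removing special rim
hooks one after another. Its \emph{sign} is the product of their signs, and its
\emph{content} is the partition formed by their sizes. The following encoding is
known (see \cite[Section 6]{ACM}, which builds on \cite{ER}); we include a
proof.

\begin{lem}\label{lem:srt}
Let $\nu$ be a partition with at most $N$ parts. There is a sign-preserving
bijection from the special rim hook tableaux of shape $\nu$ to the permutations
$\sigma\in S_N$ admissible for $\nu$, under which the sizes of the hooks are the
nonzero entries of $\Delta(\nu,\sigma)$.
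\end{lem}

\begin{proof}
Induct on $N$, the case $N=0$ being trivial. By the remark on padding we may
assume $\nu_N>0$. A special rim hook contains all of row $N$, and its
consecutive rows share exactly one column. Hence there is exactly one with top
row $r$ for each $r\in[N]$. It has size $\nu_r-r+N>0$ and sign $(-1)^{N-r}$, and
it leaves the shape
\[
\nu'=(\nu_1,\dots,\nu_{r-1},\nu_{r+1}-1,\dots,\nu_N-1).
\]
Likewise, a permutation $\sigma\in S_N$ is specified by the position $r$ of $N$
and the permutation $\sigma'\in S_{N-1}$ left when $N$ is erased. We have
$\sgn(\sigma)=(-1)^{N-r}\sgn(\sigma')$, and $\Delta(\nu',\sigma')$ is
$\Delta(\nu,\sigma)$ with the entry $\nu_r-r+N$ erased. Now apply the inductive
hypothesis to $\nu'$.
\end{proof}

A tunnel hook covering $T$ carries a sign and an integer sequence $\Delta(T)$.
Its content is $\fl(\Delta(T))$, where $\fl$ deletes zeros. The next result is
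all we need to know about these objects, and it may be read as their definition.
It is not needed for the rim hook form of Theorem~\ref{thm:main}.

\begin{thm}[{\cite[Proposition 31 and the proof of Lemma 37]{AM}}]
\label{thm:thc}
For each composition $\gamma$ there is a sign-preserving bijection
$T\mapsto\sigma$ from the tunnel hook coverings of shape $\gamma$ to
$S_{\ell(\gamma)}$ such that $\Delta(T)=\Delta(\gamma,\sigma)$.
\end{thm}

We now come to the rule behind all of our involutions.

\begin{defn}
Let $W$ be a set of $N$ integers and let $c\in\mathbb Z^N$. A
\emph{$c$-bounded word} on $W$ is an ordering $(w_1,\dots,w_N)$ of $W$ with
$w_i\le c_i$ for all $i$. For $x\in W$ other than $\max W$, let $x^+$ be the
next larger element of $W$. An entry $w_i$ is \emph{loose} if $w_i\ne\max W$ and
$w_i^+\le c_i$. A word with no loose entry is \emph{tight}. To \emph{exchange} a
word that is not tight, swap its smallest loose entry $x$ with $x^+$.
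\end{defn}

If $W$ consists of consecutive integers, then a word is tight exactly when every
entry other than $\max W$ equals its bound.

\begin{lem}[Exchange Lemma]\label{lem:exchange}
The exchange is an involution on the $c$-bounded words on $W$ that are not
tight.
\end{lem}

\begin{proof}
Let $x=w_i$ be the smallest loose entry and let $x^+=w_j$. Then $x^+\le c_i$
because $x$ is loose, and $x^+\le c_j$ because the word is bounded. So after the
swap the word is still bounded and $x$ is still loose. No entry smaller than $x$
has moved, so none has become loose. A second exchange therefore swaps $x$ and
$x^+$ back.
\end{proof}

Finally, we recall the form of the involution principle that is also used in
\cite{ACM}. A \emph{pairing} of a signed set is a sign-reversing involution with
no fixed points.

\begin{lem}[Garsia--Milne \cite{GM}]\label{lem:GM}
Let $X$ be a finite signed set and let $D\subseteq X$. Let $\psi$ be a pairing
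of $X$ and $\theta$ a pairing of $X\setminus D$. Starting from an element of
$D$, apply $\psi,\theta,\psi,\dots$ until an element of $D$ is reached again.
This process terminates and defines a pairing of $D$.
\end{lem}

\begin{proof}
Draw an edge for each orbit of $\psi$ and for each orbit of $\theta$. Vertices
in $D$ have degree one and all others have degree two. The component of $x\in D$
is thus a path from $x$ to a different element of $D$, and the process walks
from either end to the other. The edges alternate between $\psi$ and $\theta$,
with $\psi$ first and last, so the sign changes an odd number of times.
\end{proof}

\section{A combinatorial proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\lambda,\mu\vdash n$ and $N=\ell(\mu)$. A semistandard Young tableau of
content $\mu$ has at most $N$ rows. By Lemma~\ref{lem:srt} or
Theorem~\ref{thm:thc}, the pairs in Theorem~\ref{thm:main} may therefore be
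identified with the set $D_{\lambda,\mu}$ of pairs $(\sigma,S)$ in which
\begin{itemize}
\item $S$ is a semistandard Young tableau of content $\mu$, say of shape $\nu$,
and
\item $\sigma\in S_N$, and the nonzero entries of $\Delta(\nu,\sigma)$ are the
parts of $\lambda$ in some order.
\end{itemize}
The sign of $(\sigma,S)$ is $\sgn(\sigma)$. By Theorem~\ref{thm:ER}, these signs
add up to $(K^{-1}K)_{\lambda,\mu}$. We treat the diagonal first.

\begin{lem}\label{lem:diagonal}
The set $D_{\lambda,\lambda}$ has exactly one element, and its permutation is
the identity.
\end{lem}

\begin{proof}
If $(\sigma,S)\in D_{\lambda,\lambda}$ has shape $\nu$, then for every
$k\in[N]$,
\[
\sum_{i\le k}\lambda_i\ \le\ \sum_{i\le k}\nu_i\ \le\
\sum_{i\le k}(\nu_i-i+\sigma_i)\ \le\ \sum_{i\le k}\lambda_i .
\]
Indeed, the entries $1,\dots,k$ of $S$ lie in its first $k$ rows; the numbers
$\sigma_1,\dots,\sigma_k$ are distinct and positive; and
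$\lambda_1,\dots,\lambda_k$ are the $k$ largest entries of $\Delta(\nu,\sigma)$.
So equality holds throughout. Hence $\sigma$ is the identity and row $i$ of $S$
consists of $\lambda_i$ copies of $i$. This pair does belong to
$D_{\lambda,\lambda}$.
\end{proof}

Now let $\lambda\ne\mu$. We construct a pairing $\rho_{\lambda,\mu}$ of
$D_{\lambda,\mu}$ by induction on $N$. If $\ell(\lambda)>N$, then
$D_{\lambda,\mu}$ is empty; this covers the case $N=1$. So assume
$\ell(\lambda)\le N$, and pad $\lambda$ to length $N$. Put
$\bar\mu=(\mu_1,\dots,\mu_{N-1})$. If $\mu_N$ is a part of $\lambda$, let
$\bar\lambda$ be the result of deleting one such part; then
$\bar\lambda\ne\bar\mu$.

\begin{defn}
Let $X$ be the set of pairs $(M,P)$ in which $P$ is a semistandard Young tableau
of content $\bar\mu$, say of shape $\kappa=(\kappa_1,\dots,\kappa_{N-1},0)$, and
$M$ is a $3\times N$ array, taken up to the order of its columns, such that
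\begin{itemize}
\item the top row is an ordering of $\kappa_1-1>\kappa_2-2>\dots>\kappa_N-N$,
\item the middle row is an ordering of $1,2,\dots,N$,
\item the bottom row is an ordering of $\lambda_1,\lambda_2,\dots,\lambda_N$,
and
\item every column $(u,v,d)$, read downward, satisfies $u+v\le d$.
\end{itemize}
\end{defn}

Given $(M,P)\in X$, write its columns as $(\kappa_i-i,\sigma_i,d_i)$ for
$i\in[N]$, and give it the sign $\sgn(\sigma)$. Set $\nu_i=d_i+i-\sigma_i$. Then
\begin{equation}\label{eq:nu}
\Delta(\nu,\sigma)=(d_1,\dots,d_N),\qquad \nu_i\ge\kappa_i,\qquad
\sum_{i=1}^N(\nu_i-\kappa_i)=n-(n-\mu_N)=\mu_N .
\end{equation}
The top row of $M$ is a word bounded by the numbers $d-v$, and the middle row is
a word bounded by the numbers $d-u$. Exchanging either row leaves the bounds for
that row unchanged, does not depend on the order of the columns, and multiplies
$\sigma$ by a transposition. By Lemma~\ref{lem:exchange}, it is a pairing of the
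elements of $X$ in which that row is not tight. We next identify the elements
that are left over.

\begin{lem}\label{lem:tight}
The following hold, with sign-preserving bijections.
\begin{enumerate}
\item The elements of $X$ with tight top row are in bijection with
$D_{\lambda,\mu}$.
\item The elements of $X$ with tight middle row are in bijection with
$D_{\bar\lambda,\bar\mu}$ if $\mu_N$ is a part of $\lambda$. Otherwise there are
none.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $i\ge2$, the entry $\kappa_i-i$ has successor $\kappa_{i-1}-i+1$ and
bound $d_i-\sigma_i=\nu_i-i$, so it is loose exactly when $\nu_i>\kappa_{i-1}$.
Thus the top row is tight exactly when \eqref{eq:strip} holds. In that case,
appending $\nu_i-\kappa_i$ copies of $N$ to each row $i$ of $P$ gives a
semistandard Young tableau $S$, and $(\sigma,S)\in D_{\lambda,\mu}$ by
\eqref{eq:nu}. The inverse map deletes the $N$'s from $S$ to get $P$ and forms
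the columns $(\kappa_i-i,\ \sigma_i,\ \nu_i-i+\sigma_i)$.

(2) The middle row is tight exactly when $u+v=d$ in every column with $v<N$.
Suppose this holds. The column with $u=-N$ has $d\ge0$, so it must have $v=N$.
Hence $\sigma_N=N$ and $\nu_i=\kappa_i$ for all $i<N$, and \eqref{eq:nu} shows
that this column is $(-N,N,\mu_N)$. In particular, $\mu_N$ is a part of
$\lambda$. The other columns are
\begin{equation}\label{eq:columns}
(\kappa_i-i,\ \sigma_i,\ \kappa_i-i+\sigma_i),\qquad i\in[N-1],
\end{equation}
so $([\sigma_1,\dots,\sigma_{N-1}],P)\in D_{\bar\lambda,\bar\mu}$. The inverse
map forms the columns \eqref{eq:columns} and adjoins $(-N,N,\mu_N)$.
\end{proof}

\begin{alg}\label{alg:rho}
Given an element of $D_{\lambda,\mu}$, compute its image under
$\rho=\rho_{\lambda,\mu}$ by the following steps.
\begin{enumerate}
\item Convert it into an element of $X$ by Lemma~\ref{lem:tight}(1).
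\item If the middle row is not tight, exchange it. If it is tight, pass to
$D_{\bar\lambda,\bar\mu}$ by Lemma~\ref{lem:tight}(2), apply
$\rho_{\bar\lambda,\bar\mu}$, and pass back to $X$.
\item If the top row is not tight, exchange it and return to Step (2). If it is
tight, output the corresponding element of $D_{\lambda,\mu}$.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma~\ref{lem:diagonal} handles $\lambda=\mu$, so let $\lambda\ne\mu$. Regard
$D_{\lambda,\mu}$ as a subset of $X$ by Lemma~\ref{lem:tight}(1). Step (2) pairs
off the elements whose middle row is not tight by Lemma~\ref{lem:exchange}, and
it pairs off all the others by Lemma~\ref{lem:tight}(2) and induction. It is
therefore a pairing $\psi$ of $X$. The exchange in Step (3) is a pairing
$\theta$ of $X\setminus D_{\lambda,\mu}$. By Lemma~\ref{lem:GM},
Algorithm~\ref{alg:rho} terminates and $\rho_{\lambda,\mu}$ is a pairing of
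$D_{\lambda,\mu}$.
\end{proof}

\begin{ex}
Let $\lambda=(3,2,1)$ and $\mu=(2,2,2)$. We separate the rows of a tableau by
slashes and print in bold the entries about to be swapped. The set
$D_{\lambda,\mu}$ has four elements. The negative ones are $([1,3,2],S)$ and
$([2,1,3],S)$ with $S=11/22/33$, so both have $P=11/22$. For the first, the
algorithm gives
\[
\begin{pmatrix}1&0&-3\\1&\mathbf{3}&\mathbf{2}\\2&3&1\end{pmatrix}
\xrightarrow{\psi}
\begin{pmatrix}\mathbf{1}&\mathbf{0}&-3\\1&2&3\\2&3&1\end{pmatrix}
\xrightarrow{\theta}
\begin{pmatrix}0&1&-3\\\mathbf{1}&\mathbf{2}&3\\2&3&1\end{pmatrix}
\xrightarrow{\psi}
\begin{pmatrix}0&1&-3\\2&1&3\\2&3&1\end{pmatrix}.
\]
The last top row is tight. Sorting the columns gives $\sigma=[1,2,3]$ and
$\nu=(3,2,1)$, so the output is $([1,2,3],\,113/22/3)$.

For the second, the middle row is tight at the outset. One exchange shows that
$\rho_{(3,1),(2,2)}$ sends $([2,1],\,11/22)$ to $([1,2],\,112/2)$. So the first
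step changes $P$ to $112/2$, and we get
\[
\begin{pmatrix}1&0&-3\\2&1&3\\3&1&2\end{pmatrix}
\xrightarrow{\psi}
\begin{pmatrix}2&\mathbf{-1}&\mathbf{-3}\\1&2&3\\3&1&2\end{pmatrix}
\xrightarrow{\theta}
\begin{pmatrix}2&-3&-1\\1&\mathbf{2}&\mathbf{3}\\3&1&2\end{pmatrix}
\xrightarrow{\psi}
\begin{pmatrix}2&-3&-1\\1&3&2\\3&1&2\end{pmatrix}.
\]
The output is $([1,2,3],\,112/23/3)$.
\end{ex}

\section{A combinatorial proof of Theorem \ref{thm:left}}\label{sec:left}

An \emph{immaculate tableau} is a filling of a composition diagram by positive
integers with weakly increasing rows and strictly increasing first column. The
entry $\tilde K_{\gamma,\beta}$ counts those of shape $\gamma$ and content
$\beta$ \cite{BBSSZ}, and $\tilde K^{-1}_{\alpha,\gamma}$ is the sum of the
signs of the tunnel hook coverings of shape $\gamma$ and content $\alpha$
\cite{AM}. By Theorem~\ref{thm:thc}, $(\tilde K^{-1}\tilde K)_{\alpha,\beta}$ is
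the sum of $\sgn(\sigma)$ over the set $C_{\alpha,\beta}$ of pairs $(\sigma,S)$
in which
\begin{itemize}
\item $S$ is an immaculate tableau of content $\beta$, say of shape $\gamma$,
and
\item $\sigma\in S_{\ell(\gamma)}$ and $\fl(\Delta(\gamma,\sigma))=\alpha$.
\end{itemize}

Let $n\ge1$, $N=\ell(\beta)$, and $(\sigma,S)\in C_{\alpha,\beta}$. Only the
last row of $S$ can begin with $N$, so deleting the $N$'s leaves an immaculate
tableau $P$. Let $\kappa$ be its shape and put $m=\ell(\kappa)+1$. Pad $\kappa$,
$\gamma$, and $\sigma$ to length $m$, and set $d=\Delta(\gamma,\sigma)$ and
$c_i=d_i+i-\kappa_i$. Row $i$ of $S$ contains $c_i-\sigma_i$ copies of $N$, so
$\sigma$ is a $c$-bounded word on $[m]$. Conversely, every $c$-bounded word
$\tau$ on $[m]$ comes from exactly one element of $C_{\alpha,\beta}$ with the
same $P$ and $d$, obtained by appending $c_i-\tau_i$ copies of $N$ to each row
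$i$ of $P$. (If row $m$ stays empty, then $d_m\ge0$ forces $\tau_m=m$, as the
padding requires.)

\begin{lem}\label{lem:left}
If $\alpha$ and $\beta$ have different last parts, no element of
$C_{\alpha,\beta}$ has a tight word. Otherwise, the elements with a tight word
are in sign-preserving bijection with $C_{\bar\alpha,\bar\beta}$, where the bar
deletes the last part.
\end{lem}

\begin{proof}
The word $\sigma$ is tight exactly when all the $N$'s lie in row
$\sigma^{-1}(m)$. This must then be row $m$, since otherwise $\gamma_m=0$ and
$d_m=\sigma_m-m<0$. So $\sigma_m=m$, and $d_m=\beta_N$ is the last part of
$\alpha$. The bijection deletes row $m$ and $\sigma_m$. Its inverse adds a new
bottom row of $\beta_N$ copies of $N$ and extends the permutation by a fixed
point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:left}]
For $n=0$, let $\tilde\psi$ fix the empty pair. For $n\ge1$, let $\tilde\psi$
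exchange $\sigma$, keeping $P$ and $d$, if $\sigma$ is not tight, and let it act
recursively through Lemma~\ref{lem:left} if $\sigma$ is tight. By
Lemma~\ref{lem:exchange} and induction, $\tilde\psi$ is an involution that
reverses the sign of every pair it moves. By Lemma~\ref{lem:left} and induction,
it has no fixed point if $\alpha\ne\beta$, and exactly one, of positive sign, if
$\alpha=\beta$.
\end{proof}

\section{A combinatorial proof of Theorem \ref{thm:right}}\label{sec:right}

Let $N=\ell(\beta)$. Renumbering entries in an order-preserving way shows that
zeros in a content do not affect the number of immaculate tableaux. Hence
$(\tilde K\tilde K^{-1})_{\alpha,\beta}$ is the sum of $\sgn(\sigma)$ over the
set $A_{\alpha,\beta}$ of pairs $(S,\sigma)$ in which
\begin{itemize}
\item $\sigma\in S_N$ is admissible for $\beta$, and
\item $S$ is an immaculate tableau of shape $\alpha$ and content
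$\Delta(\beta,\sigma)$.
\end{itemize}

Let $n\ge1$ and $(S,\sigma)\in A_{\alpha,\beta}$. Let $Q$ be $S$ without its
first row, and let $e_i$ be the number of $i$'s in $Q$, so that $e_1=0$. Put
$c_i=\beta_i-i-e_i$. The first row of $S$ contains $c_i+\sigma_i$ copies of $i$,
so $-\sigma=(-\sigma_1,\dots,-\sigma_N)$ is a $c$-bounded word on
$\{-N,\dots,-1\}$. Conversely, let $-\tau$ be any such word. The weakly
increasing row with $c_i+\tau_i$ copies of each $i$ has length $\alpha_1$, and
it begins with $1$ because $c_1+\tau_1\ge\beta_1>0$. Placing it above $Q$ gives
the unique element of $A_{\alpha,\beta}$ with permutation $\tau$ and the same
$Q$.

\begin{lem}\label{lem:right}
If $\alpha_1\ne\beta_1$, no element of $A_{\alpha,\beta}$ has a tight word.
Otherwise, the elements with a tight word are in sign-preserving bijection with
$A_{\alpha',\beta'}$, where the prime deletes the first part.
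\end{lem}

\begin{proof}
The word $-\sigma$ is tight exactly when $\sigma^{-1}(1)$ is the only value in
the first row of $S$. That row contains a $1$, so this says that $\sigma_1=1$
and that the row consists of $c_1+1=\beta_1$ ones. The bijection deletes this
row and $\sigma_1$, and subtracts $1$ from the remaining entries of $S$ and
$\sigma$. Reversing these steps gives its inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:right}]
For $n=0$, let $\tilde\phi$ fix the empty pair. For $n\ge1$, let $\tilde\phi$
exchange $-\sigma$, keeping $Q$, if $-\sigma$ is not tight, and let it act
recursively through Lemma~\ref{lem:right} if $-\sigma$ is tight.
Lemmas~\ref{lem:exchange} and \ref{lem:right} and induction show that
$\tilde\phi$ is an involution that reverses the sign of every pair it moves. Its
only fixed point is a single positive pair when $\alpha=\beta$.
\end{proof}

\section{Connections to earlier involutions}\label{sec:connections}

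\subsection{Sources and comparisons}

The closest work is that of Allen, Celano, and Mason \cite{ACM}. We take from
them the use of permutations in place of hooks and the plan of alternating two
involutions. The individual moves also have counterparts there. The middle
exchange is modeled on the way their Algorithm~4.2 moves a largest entry, and
the top exchange corresponds to their Algorithm~5.1 when only the largest
entries are out of place. The maps of Sections~\ref{sec:left} and
\ref{sec:right} recast their two $\NSym$ involutions recursively.

What is new here is that all of these moves are the same exchange, and that the
involution principle is applied to one value of the tableau at a time. In
\cite{ACM}, the first involution must locate an active entry and may create or
delete a row, while the second must locate a bad cell and swap the tails of two
rows. Each needs its own proof that the result is an immaculate tableau, that
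the hook lengths are preserved, and that the move undoes itself. In
Section~\ref{sec:main}, an exchange touches neither $P$ nor the bottom row, and
the number of columns is fixed. These verifications are replaced by
Lemmas~\ref{lem:exchange} and \ref{lem:tight}.

Induction on the largest entry is used by Sagan and Lee for standard tableaux,
and they suggest moving all the largest entries together in the general case
\cite[Section 4]{SL}. Khanna and Loehr \cite{KL} remove one horizontal strip at
a time to prove the other identity, $KK^{-1}=I$. On shapes, our top exchange
replaces $(\nu_{j-1},\nu_j)$ by $(\nu_j-1,\nu_{j-1}+1)$ for the largest $j$ with
$\nu_j>\kappa_{j-1}$. This is the cancellation in Tamvakis's proof of the Pieri
rule for Jacobi--Trudi determinants \cite[Section 1.3]{Tam}, and our middle
exchange does the work of his raising operator computation. Van Leeuwen
\cite{vL} gives a unified account of cancellations of this kind.

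The map $\rho$ differs from that of Loehr and Mendes. One exchange shows that
$\rho$ sends $([3,1,2],\,111/22/3)$ to $([2,1,3],\,1113/22)$, whereas their
procedure gives the tableau $1112/23$ (see \cite[Section 6.3]{ACM}). On this
input $\rho$ agrees with the map of \cite{ACM}. We have not determined whether
the two always agree.

\subsection{Conclusion and discussion}

Only Lemma~\ref{lem:diagonal} uses the fact that $\mu$ is weakly decreasing.
Algorithm~\ref{alg:rho} therefore gives a pairing for every composition $\mu$
that is not a rearrangement of $\lambda$.

The identity itself does not require the involution principle. Cancelling signs
in $X$ first by the top exchange and then, separately, by the middle exchange,
Lemma~\ref{lem:tight} gives
\[
(K^{-1}K)_{\lambda,\mu}=\sum_{x\in X}\sgn(x)=
\begin{cases}
(K^{-1}K)_{\bar\lambda,\bar\mu}&\text{if $\mu_N$ is a part of $\lambda$,}\\
0&\text{otherwise.}
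\end{cases}
\]
Lemma~\ref{lem:GM} serves only to turn this into an involution on
$D_{\lambda,\mu}$ itself. Like the maps of \cite{SL}, \cite{LM}, and \cite{ACM},
the resulting map is iterative, and we do not know a pairing of
$D_{\lambda,\mu}$ that avoids iteration.

\end{document}
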